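\documentclass[11pt,reqno,tbtags]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{{\bf P}}
\newcommand{\xx}{{\bf x}}
\newcommand{\zz}{{\bf z}}
\newcommand{\Pc}{{\cal P}}
\newcommand{\Rc}{{\cal R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\thit}{t_{\rm hit}}
\newcommand{\tcov}{t_{\rm cov}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf The Cost of Interruptibility in Passive Exact Sampling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2ex}

\begin{center}
{\sl ABSTRACT}
\end{center}

Crank and Fill proved that interruptible exact sampling from the stationary
distribution of an unknown, passively observed $N$-state Markov chain takes $N$
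independent trajectories. They left open whether this is also true of reversible
chains. We show that two trajectories suffice for reversible chains, with expected
running time of the order of the cover time. The number two is optimal, and for two
trajectories the time is optimal up to an absolute constant on every chain. Without
reversibility, we find the exact number of trajectories needed for every transition
graph, and we attain it in time polynomial in $N$ and the maximal hitting time.

\bigskip
\begin{small}
\noindent
\emph{AMS subject classifications.} Primary 60J10, 68U20; secondary 60G40, 05C05.

\medskip\noindent
\end{small}

\section{Introduction and summary}
\label{S:intro}

An observer watches one or more independent copies of an irreducible Markov chain on
$[N]:=\{1,\ldots,N\}$. The transition matrix is unknown, and the copies can be
neither restarted nor steered. At some point the observer must stop and name a state
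whose law is exactly the stationary distribution~$\pi$. The procedure is
\emph{interruptible} if the state named is independent of the stopping time, so that
abandoning long runs introduces no bias.

Crank and Fill~\cite{CF} showed that $N$ trajectories are necessary and sufficient
for this task. For reversible chains they showed that one trajectory is not enough,
and they left open whether $N$ are needed \cite[Remark~6.2(c)]{CF}. Our main result
settles this question, together with that of the running time:
\begin{center}
\emph{For a reversible chain, two trajectories suffice,\\
and the time required is of the order of the cover time.}
\end{center}

We also determine what happens for general chains when the possible moves are
confined to a known strongly connected directed graph $G$ on $[N]$. Let $s(v)$ be the
number of closed strong components of $G-v$, that is, of those from which no edge of
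$G-v$ leaves. The number of trajectories needed turns out to be
\begin{equation}
\label{mG}
m(G):=N-\sum_{v\in[N]}\bigl(s(v)-1\bigr).
\end{equation}
For a complete graph or a directed cycle, $m(G)=N$. For an undirected graph, $s(v)$
is the number of blocks containing $v$, so $m(G)$ is $N+1$ minus the number of blocks.

In the following list, $\thit$ and $\tcov$ are the maximal expected hitting and cover
times of the chain observed. The algorithms do not know these quantities.
\begin{enumerate}
\item (positive:)\ \ Two trajectories of a reversible chain yield an interruptible
exact sample from~$\pi$ in expected time at most $128\,\tcov$.
(See Theorem~\ref{T:rev}.)

\item (positive:)\ \ For any irreducible chain on $G$, $m(G)$ trajectories yield an
interruptible exact sample from the tree distribution, and hence from~$\pi$, in
expected time $O((N-m(G)+\log N)\,\thit)$. In particular, $N$ trajectories of an
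arbitrary irreducible chain suffice in time $O(\thit\log N)$.
(See Theorem~\ref{T:gen}.)

\item (negative:)\ \ Neither $2$ nor $m(G)$ can be lowered, even if the transition
matrix is known to within any prescribed positive accuracy. Reversibility does not
help in sampling the tree distribution. If detailed balance may fail on a single edge
of a $2$-connected graph, then sampling from~$\pi$ again takes $N$ trajectories.
(See Theorem~\ref{T:counts}. These statements come from a general formula,
Theorem~\ref{T:criterion}.)

\item (negative:)\ \ On every reversible chain, any terminating exact algorithm using
two trajectories, interruptible or not, takes expected time at least $\tcov/24$ from
some initial state. (See Theorem~\ref{T:time}.)
\end{enumerate}
We do not prove that the running time in item~2 is optimal; see Remark~\ref{R:open}.

\section{Background}
\label{S:back}

Without interruptibility, one trajectory is enough. This was shown by Asmussen,
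Glynn, and Thorisson~\cite{AGT}. Lov\'asz and Winkler~\cite{LW} achieved a running
time polynomial in $\thit$, and Propp and Wilson~\cite{PW98} achieved $O(\tcov)$.
Interruptible algorithms are known in the active setting, where a transition from any
chosen state can be requested. Examples are Fill's algorithm~\cite{Fill} and Wilson's
cycle popping~\cite{Wilson,PW98}.

As far as we know, \cite{CF} is the only earlier study of interruptibility in the
passive setting. Its algorithm was meant as an existence proof. It waits until all
$N$ trajectories occupy state~$1$ simultaneously, which makes its running time at
least of order $N^N$ when $p_{xy}\equiv 1/N$. For a periodic chain the wait can be
infinite. Our algorithms allow periodic chains and arbitrary initial states.

Several of our ingredients are borrowed. Time reversal is also the basis of Fill's
algorithm, although it is used there in a different way. Section~\ref{S:gen} is built
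on Wilson's algorithm with a decreasing killing probability~\cite{Wilson,PW98}.
From~\cite{CF} we take the ideas of turning interruptibility into a polynomial
identity and of balancing the transitions into and out of a state. We balance at all
states at once, which removes the need for the irreducibility lemma of~\cite{CF}.
The rejection scheme in Theorem~\ref{T:criterion}(b) is of a kind familiar from
Bernoulli factories; see, for example,~\cite{NPS}. The observation behind
Lemma~\ref{L:visit}, that an unvisited state might carry almost all of the mass, is
well known; see, for example,~\cite{BM}.

\section{Preliminaries}
\label{S:prel}

\subsection{Chains, graphs, and trees}

Throughout, $N\ge2$, and $G$ is a strongly connected directed graph on $[N]$ without
loops. Let $\Pc(G)$ be the class of irreducible transition matrices $\PP=(p_{xy})$
such that $p_{xy}=0$ whenever $x\ne y$ and $(x,y)$ is not an edge of~$G$. Thus
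holding is always permitted, and edges of $G$ may have probability zero. If $G$ is
symmetric we also view it as an undirected graph, and $\Rc(G)$ denotes the reversible
members of $\Pc(G)$. Taking $G$ complete gives all irreducible chains and all
irreducible reversible chains, respectively.

For a single copy $Z$ of the chain, let $H_y:=\min\{t\ge0:Z(t)=y\}$ and
$C:=\max_y H_y$. Put $\thit:=\max_{x,y}E_xH_y$ and $\tcov:=\max_xE_xC$, so that
$1\le\thit\le\tcov$.

A \emph{tree} is a spanning tree of $G$ with all edges directed towards a root. Its
weight is $w(T):=\prod_{(x,y)\in T}p_{xy}$, and the \emph{tree distribution} is
proportional to~$w$. Let $w_j$ be the total weight of the trees rooted at~$j$. By the
Markov chain tree theorem~\cite{AF,LW}, $\pi_j$ is proportional to $w_j$. Hence the
root of a sample from the tree distribution has law~$\pi$.

Write $d_T(v)$ for the number of edges of $T$ entering~$v$.

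\begin{lemma}
\label{L:trees}
Let $v\in[N]$.
\begin{enumerate}
\item[\rm(a)] Every tree $T$ has $d_T(v)\ge s(v)-1$, and $d_T(v)\ge s(v)$ if $v$ is
its root.
\item[\rm(b)] Some tree $T$ not rooted at $v$ has $d_T(v)=s(v)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_1,\ldots,D_s$ be the closed strong components of $G-v$. Every edge of $G$ that
leaves $D_i$ ends at~$v$, and a tree has such an edge unless its root is in~$D_i$.
This proves~(a).

For (b), choose $r\in D_1$, and for $2\le i\le s$ choose an edge from $D_i$ to~$v$.
Delete all other edges entering~$v$. A shortest path from $v$ to $r$ survives. Every
other vertex can reach some $D_i$ within $G-v$, and from there it can reach $r$
or~$v$. So the remaining graph contains a tree rooted at~$r$, and this tree has
$d_T(v)\le s-1$.
\end{proof}

Summing (a) over $v$ and using $s(v)\ge1$ shows that $2\le m(G)\le N$.

\subsection{Interruptible exact sampling from several trajectories}

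We use the model of~\cite{CF}. There are $m$ synchronized trajectories, which start
from a configuration $\zz\in[N]^m$ and then evolve independently according to~$\PP$.
An algorithm consists of a stopping time $\tau$ and an output $S$ in a finite
set~$\Omega$, and it may use independent randomization. Formally, it is given by
numbers $\phi_{k,\omega}(\xx)$ that do not depend on~$\PP$. Here
$\phi_{k,\omega}(\xx)$ is the conditional probability of $\{\tau\le k,\,S=\omega\}$
given that $\xx$ is the $m$-tuple of paths seen through time~$k$.

Let $\mu=\mu(\PP)$ be a target distribution on~$\Omega$. The algorithm is
\emph{exact} if $P(\tau<\infty)>0$ and $S$ has law $\mu$ given $\tau<\infty$. It is
\emph{terminating} if $P(\tau<\infty)=1$. An exact algorithm is \emph{interruptible}
if
\begin{equation}
\label{inter}
P(\tau\le k,\,S=\omega)=\mu_\omega\,P(\tau\le k)\qquad\text{for all $k$ and $\omega$.}
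\end{equation}
Unless we say otherwise, these properties are required for every $\PP$ in the class
considered and for every~$\zz$. They then hold for random initial configurations too.

\subsection{Building algorithms from trials}

A \emph{trial of length $K$} watches the trajectories for $K$ steps and then either
fails or outputs an element of~$\Omega$. We call it \emph{unbiased} if, from each
initial configuration~$\zz$, it outputs $\omega$ with probability
$c(K,\zz)\,\mu_\omega$. The success probability $c(K,\zz)$ may depend on~$\PP$.

Given a trial of each length, the \emph{associated algorithm} runs trials on
consecutive time windows, four of length $1$, then four of length $2$, then four of
length $4$, and so on. It stops at the end of the window of the first successful
trial and returns that trial's output.

\begin{lemma}
\label{L:trials}
Suppose that the trials are unbiased, and that $c(K,\zz)\ge c_0>0$ for all $\zz$ and
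all $K\ge K_0$, where $c_0$ and $K_0\ge1$ may depend on~$\PP$. Then the associated
algorithm is terminating, exact, and interruptible. If $c_0=1/4$, then
$E\tau\le32K_0$.
\end{lemma}

\begin{proof}
The windows are deterministic. By the Markov property at the start of the $n$th
window, the probability that the $n$th trial is the first success and outputs
$\omega$ is $\mu_\omega$ times a number not depending on~$\omega$. This
gives~\eqref{inter}. Termination follows from $c_0>0$.

Now let $c_0=1/4$, and let $\kappa<2K_0$ be the least power of two that is at
least~$K_0$. The trials shorter than $\kappa$ take total time less than $4\kappa$.
Those of length $2^i\kappa$ are reached with probability at most
$(3/4)^{4i}\le3^{-i}$. Hence $E\tau\le4\kappa+4\kappa\sum_{i\ge0}(2/3)^i=16\kappa$.
\end{proof}

\section{A two-trajectory algorithm for reversible chains}
\label{S:rev}

Suppose that two paths start at $o$ and end at~$j$. Following the first and then
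retracing the second gives a closed walk at~$o$. By reversibility, the probability of
the pair is $\pi_j/\pi_o$ times that of the closed walk. A closed walk that visits
every state can be cut at any $j$ we please, so the same collection of closed walks
serves for every~$j$.

\begin{algorithm}[Trial of length $K$ for a reversible chain]
\label{A:rev}
Call the trajectories $X$ and $Y$, and let $o:=X(0)$.
\begin{enumerate}
\item Choose $U$ uniformly from $\{0,\ldots,K\}$.
\item Let $\sigma$ be the first time at which $Y$ is at $o$, and let $J:=Y(\sigma+U)$.
\item Let $H$ be the first time at which $X$ is at $J$.
\item Output $J$ if $\sigma+U+H\le K$ and
$$
\{X(0),\ldots,X(H)\}\cup\{Y(\sigma),\ldots,Y(\sigma+U)\}=[N].
$$
Otherwise fail.
\end{enumerate}
\end{algorithm}

The outcome is determined by $U$ and the first $K$ steps of the two trajectories.

\begin{theorem}
\label{T:rev}
For irreducible reversible chains, the algorithm associated with
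Algorithm~\ref{A:rev} is a terminating, interruptible, exact sampler for~$\pi$. From
every initial configuration, $E\tau\le128\,\tcov$.
\end{theorem}

\begin{proof}
Condition on $\sigma$ and put $n:=K-\sigma$. Then $X$ and $Y(\sigma+\cdot)$ are
independent copies of the chain started at~$o$. For a path $\xi$, let $p(\xi)$ be the
product of its transition probabilities, and let $\bar\xi$ be its reversal.

Fix $j$. The conditional probability that the trial outputs $j$ is
$$
\frac1{K+1}\sum_{(\xi,\eta)}p(\xi)\,p(\eta).
$$
The sum is over the pairs of paths from $o$ to $j$ such that $\xi$ visits $j$ only at
its end, the two lengths add up to at most~$n$, and the two paths together visit
every state. Detailed balance gives $p(\eta)=(\pi_j/\pi_o)\,p(\bar\eta)$.

The concatenation $(\xi,\eta)\mapsto\xi\bar\eta$ is a bijection from these pairs onto
the closed walks at $o$ that have length at most $n$ and visit every state. Its
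inverse cuts the walk at its first visit to~$j$. Therefore
\begin{equation}
\label{key}
P(\text{output }j\mid\sigma)
=\frac{\pi_j}{(K+1)\,\pi_o}\sum_{0\le\ell\le n}P_o\bigl(Z(\ell)=o,\ C\le\ell\bigr).
\end{equation}
The sum does not involve $j$, so the trial is unbiased.

To bound the sum, let $V(r)$ be the expected number of visits to $o$ at times
$0,\ldots,r-1$ for the chain started at~$o$. The stationary chain makes $r\pi_o$ such
visits on average, and by the strong Markov property at $H_o$ this is at most $V(r)$.
Let $C'$ be the first time at or after $C$ at which $Z$ is at~$o$. Then
$E_oC'\le\tcov+\thit$, and the sum in~\eqref{key} equals
$$
E_oV\bigl((n+1-C')^+\bigr)\ \ge\ \pi_o\,(n+1-\tcov-\thit).
$$
This holds also when $n<0$. Now sum~\eqref{key} over $j$ and average over $\sigma$,
using $E\sigma\le\thit$. We obtain
$$
c(K,\zz)\ge1-\frac{\tcov+2\thit}{K+1}.
$$
This is at least $1/4$ for $K\ge4\,\tcov$, and Lemma~\ref{L:trials} applies.
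\end{proof}

\section{An algorithm for general chains on a given graph}
\label{S:gen}

In this section $\PP\in\Pc(G)$ and $m:=m(G)$. We run Wilson's algorithm, sending one
trajectory to each vertex to act as the walker started there. When $m<N$, some
trajectories must be used more than once. Lemma~\ref{L:trees} guarantees that at
least $s(v)-1$ walkers finish at~$v$, whatever tree is produced. We can therefore
recall that many from $v$ without making the time spent depend on the tree.

\subsection{Wilson's algorithm with killing}

Fix $0<\eps<1$. Give each state $x$ an infinite stack of independent instructions,
each being ``die'' with probability $\eps$ and ``move to $y$'' with probability
$(1-\eps)p_{xy}$. Start with the empty forest, and perform one \emph{job} for each
$x\in[N]$, in some order. In job $x$, a walker starts at $x$ and repeatedly uses up
the top instruction at its current state, until it dies or stands on the current
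forest. The loop erasure of its path is then added to the forest, and a place of
death becomes a root. If $x$ is already in the forest, the job is empty and ends
at~$x$.

Let $F$ be the final forest and $L$ the total number of erased steps. We use the
following results of Wilson~\cite{Wilson,PW98}; see also \cite[Section~4.1]{LP}.
\begin{enumerate}
\item[(W1)] The forest $F$ and the number of instructions used from each stack, and
hence also $L$, depend on the stacks alone and not on the order of the jobs.
\item[(W2)] $F$ and $L$ are independent. The probability that $F$ is a given spanning
forest $f$ with $r$ roots is proportional to
$\eps^r(1-\eps)^{N-r}\prod_{(x,y)\in f}p_{xy}$.
\item[(W3)] Without killing, and starting from a forest with nonempty vertex set~$A$,
the expected total number of steps is at most $2\thit$.
\end{enumerate}
To see (W3) in this form, fix $r\in A$ and $x\notin A$. Property (W1) holds here as
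well, so to count the instructions used at $x$ we may do job $x$ first. The mean count
is then at most the mean number of visits to $x$ before $H_r$, starting from~$x$.
This equals $\pi_x(E_xH_r+E_rH_x)$ by \cite[Chapter~2]{AF}. Now sum over~$x$.

\subsection{The algorithm}

A trial has a record of the first $K$ transitions of each trajectory, and it may read
the records at different rates. To \emph{advance} a trajectory is to read its next
unread transition.

\begin{algorithm}[Trial of length $K$ for a chain on $G$]
\label{A:gen}
Let $\eps:=8/(K+8)$.
\begin{enumerate}
\item For $l\in[m]$, advance trajectory $l$ until it is at state~$1$; say this takes
$\gamma_l$ steps. Place the $m$ trajectories in a first-in, first-out queue.

\item Choose $I$ uniformly from $[N]$ and perform job~$I$. Let $R$ be the state at
which its walker dies, and fail if $R=I$. Then perform the jobs in
$[N]\setminus\{I,R\}$ in increasing order, and finally job~$R$. Job $x$ has three parts.
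\begin{enumerate}
\item \emph{Dispatch.} Remove the trajectory at the front of the queue and advance it
until it is at~$x$; say this takes $\alpha_x$ steps.
\item \emph{Walk.} Use this trajectory as the walker of Wilson's algorithm, tossing
an independent $\eps$-coin for death before each step. Fail if a death occurs in any
job but the first.
\item \emph{Recall.} Suppose that the walk ends at $v$, and that $i-1$ recalls have
so far been made from~$v$. If $i\le s(v)-1$, advance the trajectory until it is at
state~$1$, say in $\beta_{v,i}$ steps, and put it at the back of the queue.
Otherwise do not use it again.
\end{enumerate}

\item Let $W$ be the total number of steps made in the walks, and let
\begin{equation}
\label{B}
B:=W+\max_l\gamma_l+2\max_x\alpha_x+\sum_{x=m}^N\alpha_x
   +\sum_v\sum_{i=1}^{s(v)-1}\beta_{v,i}.
\end{equation}
Output the tree that has been built if $B\le K$, and otherwise fail.
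\end{enumerate}
The trial also fails if it finds the queue empty at a dispatch, or if it needs more
than $K$ transitions of some trajectory.
\end{algorithm}

\begin{theorem}
\label{T:gen}
For chains in $\Pc(G)$, the algorithm associated with Algorithm~\ref{A:gen} is a
terminating, interruptible, exact sampler for the tree distribution that uses $m(G)$
trajectories. From every initial configuration,
$$
E\tau=O\bigl((N-m(G)+\log N)\,\thit\bigr),
$$
with an absolute implied constant.
\end{theorem}

\begin{proof}
The choice of which trajectory to advance depends only on what has been read and on
the external randomness so far. Hence each transition read from a state $x$ has law
$(p_{xy})_y$, conditionally on everything before it. We may therefore realize the
trial by generating the following objects independently in advance and revealing them
as they are needed:
\begin{itemize}
\item the state $I$ and the stacks;
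\item for each $l$, a path from $z_l$ stopped on hitting~$1$;
\item for each $x$, a path from $1$ stopped on hitting~$x$;
\item for each $v$, $s(v)-1$ paths from $v$ stopped on hitting~$1$.
\end{itemize}
Then $F$, $L$, and all the $\alpha$, $\beta$, $\gamma$ are defined whether or not the
trial is completed. Define $B$ by~\eqref{B} with $W:=L+N-1$, which is the number of
walk steps when $F$ is a tree. We claim that the trial succeeds precisely on the event
$$
{\cal E}:=\{F\text{ is a tree},\ \text{its root is not }I,\ B\le K\},
$$
and that it then outputs~$F$. Success implies $\cal E$, by (W1). For the converse,
assume $\cal E$. We must rule out the two remaining ways of failing.

\smallskip
\emph{The queue is never empty at a dispatch.} Each job $x$ adds to the tree a
directed path, possibly of length zero, from $x$ to the state where its walk ends.
So the number of jobs ending at $v$ is one plus the indegree minus the outdegree of
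$v$ in~$F$, namely $d_F(v)+{\bf 1}\{v=R\}$. The last job is empty and ends at~$R$.
Thus exactly $d_F(v)$ of the first $N-1$ jobs end at~$v$.

By Lemma~\ref{L:trees}(a), these $N-1$ jobs call for all
$\sum_v(s(v)-1)=N-m$ recalls. A job makes at most one recall. For $k\le N-1$, the
first $k$ jobs therefore make at least $(N-m)-(N-1-k)=k+1-m$ recalls. After these
jobs the queue holds at least $m-k+(k+1-m)=1$ trajectory.

\smallskip
\emph{No trajectory is advanced more than $K$ times.} The first $m$ jobs use distinct
trajectories. For $m<k<N$, the $k$th job is the $(k-1)$st smallest element of
$[N]\setminus\{I,R\}$, and so it is at least~$m$. The $N$th job is~$R$. Hence the
dispatches of any one trajectory take at most $2\max_x\alpha_x+\sum_{x\ge m}\alpha_x$
steps. Its remaining steps are covered by the other terms of~\eqref{B}, so it is
advanced at most $B\le K$ times. This proves the claim.

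\smallskip
By (W1) and (W2), the variables $I$, $F$, and $B$ are independent. So for every
tree~$T$,
\begin{equation}
\label{genprob}
P(\text{output }T)=(1-1/N)\,P(B\le K)\,P(F=T).
\end{equation}
By (W2), $P(F=T)$ is proportional to $w(T)$. The trial is therefore unbiased.

It remains to bound the success probability. Each $\alpha$, $\beta$, and $\gamma$ is
a hitting time. It has mean at most $\thit$, and by the Markov inequality and the
Markov property it exceeds $2k\thit$ with probability at most $2^{-k}$. A maximum of
at most $N$ such variables thus has mean $O(\thit\log N)$. Consequently $B':=B-W$
satisfies
$$
EB'=O\bigl((N-m+\log N)\,\thit\bigr).
$$
The number $\ell_1$ of steps in the first walk has mean $(1-\eps)/\eps=K/8$. Let
$\ell_2$ be the number of steps that the remaining walks would make if the death
coins were ignored. By (W3), $E\ell_2\le2\thit$. With probability at least
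$1-\eps E\ell_2$ no coin calls for death during these steps, and then $F$ is a tree
and $W=\ell_1+\ell_2$. Applying the Markov inequality to $\ell_1$ and to $\ell_2+B'$,
each at level $K/2$, we get
$$
P(F\text{ is a tree},\ B\le K)\ \ge\ 1-\frac14-\frac{16\,\thit}{K}
-\frac{2\,(2\thit+EB')}{K}.
$$
This is at least $1/2$ for $K\ge K_0:=80\,\thit+8EB'$. By~\eqref{genprob} we then
have $c(K,\zz)\ge1/4$. Since the bound on $EB'$ is uniform in~$\zz$,
Lemma~\ref{L:trials} completes the proof.
\end{proof}

\section{Impossibility results (I): the number of trajectories}
\label{S:neg1}

All our lower bounds on the number of trajectories come from one formula. It applies
to families of chains whose off-diagonal entries are monomials in free parameters.

\subsection{A formula for monomial families}

Let $\Lambda$ be the ring of real Laurent polynomials in $\theta_1,\ldots,\theta_d$.
It is a unique factorization domain. Monomials are understood to have
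coefficient~$1$, so that they form a group. Let $\delta_v$ denote the $v$th unit
vector of $\Z^N$.

A \emph{monomial family} on $G$ consists of a monomial $p_{xy}(\theta)$ for each edge
$(x,y)$, together with two homomorphisms on the group of monomials. The first,
$\deg$, takes values in $\Z$. The second, $\partial=(\partial_1,\ldots,\partial_N)$,
takes values in the vectors of $\Z^N$ with coordinate sum zero. We require that
\begin{equation}
\label{grading}
\deg p_{xy}=1,\qquad \partial p_{xy}=\delta_y-\delta_x.
\end{equation}
Thus $\partial_v$ measures the net flow into~$v$.

Let $\Theta$ be the set of $\theta\in(0,\infty)^d$ such that
$\sum_{y\ne x}p_{xy}(\theta)<1$ for all~$x$. This set is open. It is nonempty, since
replacing each $\theta_i$ by $t^{\deg\theta_i}\theta_i$ multiplies every $p_{xy}$
by~$t$. Filling in the diagonal, each $\theta\in\Theta$ gives an aperiodic member of
$\Pc(G)$.

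We consider targets with $\mu_\omega$ proportional to $q_\omega(\theta)$, where the
nonzero elements $q_\omega\in\Lambda$ have the following properties.
\begin{enumerate}
\item[(Q1)] Each $q_\omega$ is homogeneous for $\deg$, and is a positive linear
combination of products of integer powers of the $p_{xy}$.
\item[(Q2)] The $q_\omega$ have no common factor in $\Lambda$ other than units.
\end{enumerate}
For nonzero $h\in\Lambda$, let $\nu_v(h)$ be the least value of $\partial_v$ on the
monomials of~$h$. Define
$$
b_v:=-\min_\omega\nu_v(q_\omega),\qquad m_*:=\sum_{v\in[N]}b_v.
$$

\begin{theorem}
\label{T:criterion}
Let $m\ge1$.
\begin{enumerate}
\item[\rm(a)] Suppose that an algorithm using $m$ trajectories is exact and
interruptible from one initial configuration, for all $\theta$ in some nonempty open
subset of~$\Theta$. Then $m\ge m_*$.
\item[\rm(b)] If $m\ge m_*$, there is a terminating, interruptible, exact algorithm
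using $m$ trajectories for the whole family.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $a_v$ be the number of trajectories that start at~$v$. Choose $k$ so that
$P(\tau\le k)>0$ at some point of the open set. Then
\begin{equation}
\label{f}
f_\omega:=P(\tau\le k,\,S=\omega)
=\sum_{\xx}\phi_{k,\omega}(\xx)\prod_{(x,y)\in G}p_{xy}^{\,n_{xy}(\xx)}
\prod_x\Bigl(1-\sum_{y\ne x}p_{xy}\Bigr)^{n_{xx}(\xx)}.
\end{equation}
Here $\xx$ runs over the possible $m$-tuples of paths of length $k$ from the given
configuration, and $n_{xy}(\xx)$ counts the steps from $x$ to $y$ in all $m$ paths.
So $f_\omega$ belongs to $\Lambda$, and it is nonzero by~\eqref{inter}.

Again by~\eqref{inter}, $f_\omega q_{\omega'}=f_{\omega'}q_\omega$ on an open set, and
hence in~$\Lambda$. Thus $q_\omega$ divides $f_\omega q_{\omega'}$ for every
$\omega'$, and by (Q2) it divides $f_\omega$. It follows that there is a single
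nonzero $g\in\Lambda$ with $f_\omega=g\,q_\omega$ for all~$\omega$. Write $h^\circ$
for the homogeneous part of $h$ of lowest $\deg$. By (Q1),
\begin{equation}
\label{lowest}
f_\omega^\circ=g^\circ q_\omega.
\end{equation}

Among the tuples with $\phi_{k,\omega}(\xx)>0$, consider those with the fewest
non-holding steps. By~\eqref{grading} and~\eqref{f}, $f_\omega^\circ$ is the sum of
$\phi_{k,\omega}(\xx)\prod p_{xy}^{n_{xy}(\xx)}$ over these tuples. There is no
cancellation, because the coefficients are positive. On the monomial of such a tuple,
$\partial_v$ equals the number of paths ending at $v$ minus~$a_v$. Therefore
$\nu_v(f_\omega^\circ)\ge-a_v$.

Since $\Lambda$ is an integral domain, $\nu_v$ is additive on products.
So~\eqref{lowest} gives
$$
\nu_v(g^\circ)+\nu_v(q_\omega)\ge-a_v\qquad\text{for all $v$ and $\omega$.}
$$
Minimizing over $\omega$, separately for each $v$, we get
$b_v\le a_v+\nu_v(g^\circ)$. Finally $\sum_v\nu_v(g^\circ)\le0$, because
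$\sum_v\partial_v$ vanishes on any one monomial of $g^\circ$. Summing over $v$ gives
$m_*\le m$.

\smallskip
(b) For an integer vector $n$ indexed by the edges of $G$, put
$p^n:=\prod p_{xy}^{n_{xy}}$. Write
$q_\omega=\sum_i\kappa_{\omega,i}\,p^{n(\omega,i)}$ with $\kappa_{\omega,i}>0$, and
let $b':=b+(m-m_*)\delta_1$. Since $G$ is connected, there is an integer vector $n^0$
with $\partial p^{n^0}=b'-m\delta_1$. By adding to $n^0$ many copies of a closed walk
through all the edges, we can make every entry of every $n^0+n(\omega,i)$ positive.

Consider the directed multigraph with edge multiplicities $n^0+n(\omega,i)$. Its
vector of indegrees minus outdegrees is $e-m\delta_1$, where
$e:=b'+\partial p^{n(\omega,i)}$ is nonnegative and has sum~$m$. Add $e_v$ extra
edges from each $v$ to~$1$, take an Euler circuit, and remove the extra edges. This
splits the multigraph into $m$ paths starting at~$1$, some possibly of length zero.
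Fix such a splitting for each $(\omega,i)$, and let $\ell$ bound all the path lengths.

The trial of length $K$ picks $(\omega,i)$ with probability
$\kappa_{\omega,i}/\sum\kappa$. It outputs $\omega$ if, for each $l\in[m]$,
trajectory $l$ first hits $1$ by time $K-\ell$ and then immediately follows the $l$th
path. The probability of output $\omega$ is
$$
P(\text{every trajectory hits $1$ by time }K-\ell)\cdot
p^{n^0}q_\omega\Big/\sum\kappa .
$$
The first factor tends to $1$ as $K\to\infty$, so Lemma~\ref{L:trials} applies.
\end{proof}

\subsection{The exact numbers}

\begin{theorem}
\label{T:counts}
The least number of trajectories that permits interruptible exact sampling is:
\begin{enumerate}
\item[\rm(a)] $m(G)$, for the class $\Pc(G)$, whether the target is $\pi$ or the tree
distribution;
\item[\rm(b)] $2$, for the class $\Rc(G)$ and the target~$\pi$;
\item[\rm(c)] $m(G)$, for the class $\Rc(G)$ and the tree distribution;
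\item[\rm(d)] $N$, for the target $\pi$ and the class of $\PP\in\Pc(G)$ for which some
positive vector $\eta$ satisfies $\eta_xp_{xy}=\eta_yp_{yx}$ whenever
$\{x,y\}\ne\{1,2\}$. Here $N\ge3$, and $G$ is symmetric and $2$-connected and contains
the edge $\{1,2\}$.
\end{enumerate}
The lower bounds hold even if the algorithm need not terminate, the initial
configuration is fixed, and $\PP$ is known to lie in any given neighborhood of any
given member of the class.
\end{theorem}

\begin{proof}
The upper bounds are Theorems~\ref{T:rev} and~\ref{T:gen}; note that $m(G)=N$ in~(d).

For the lower bounds we use Theorem~\ref{T:criterion}(a). In each case, the family
below consists of the members of the class that are positive on all edges of $G$ and
on the diagonal. These are dense in the class: mix a given member with a small
multiple of a matrix that is positive in those places, chosen in (b)--(d) to be
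reversible with respect to $\pi$ or~$\eta$. So every neighborhood of a member of the
class contains the image of a nonempty open subset of~$\Theta$.

In any monomial family, $\partial_vw(T)=d_T(v)-{\bf 1}\{v\text{ is not the root}\}$.
By Lemma~\ref{L:trees}, the minimum of this over all trees is $s(v)-2$. Hence, if the
$q_\omega$ are either the $w_j$ or the $w(T)$, then
\begin{equation}
\label{mstar}
m_*=\sum_v\bigl(2-s(v)\bigr)=m(G).
\end{equation}
Property (Q1) is clear for both choices.

(a) Take the $p_{xy}$ themselves as the parameters, and $q_j:=w_j$. Property (Q2) is
Lemma~\ref{L:coprime}(a) in the Appendix, and~\eqref{mstar} gives the bound for~$\pi$.
A tree sampler is also a sampler for~$\pi$.

(b) Take parameters $a_{xy}=a_{yx}$, one for each undirected edge, and
$u_2,\ldots,u_N$. With $u_1:=1$, set
\begin{equation}
\label{revfam}
p_{xy}:=a_{xy}\,u_y/u_x.
\end{equation}
Let $\deg a_{xy}=1$, $\partial a_{xy}=0$, $\deg u_v=0$, and
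$\partial u_v=\delta_v-\delta_1$. Then~\eqref{grading} holds. The chain is reversible,
with $\pi_j$ proportional to $q_j:=u_j^2$. This $q_j$ is a unit of $\Lambda$, and it
is the product of the ratios $p_{xy}/p_{yx}$ along a path from $1$ to~$j$. So (Q1) and
(Q2) hold. Since $\partial q_j=2\delta_j-2\delta_1$, we have $b=2\delta_1$ and $m_*=2$.

(c) Use the family~\eqref{revfam} with $q_T:=w(T)$. These are units, so (Q2) holds
and~\eqref{mstar} applies.

(d) Modify~\eqref{revfam} by multiplying $p_{12}$, but not $p_{21}$, by a new
parameter $\lambda$ with $\deg\lambda=0$ and $\partial\lambda=0$. Take $q_j:=w_j$.
Property (Q2) is Lemma~\ref{L:coprime}(b), and~\eqref{mstar} gives $m_*=N$.
\end{proof}

The lower bound in (a), for complete $G$, is Theorem~5.1 of~\cite{CF}. The lower bound
in (b), for complete $G$, is Remark~6.2(b) there.

\section{Impossibility results (II): the running time}
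\label{S:neg2}

In this section we fix a terminating exact algorithm for~$\pi$, not necessarily
interruptible, on one of the classes $\Pc(G)$ or $\Rc(G)$.

\begin{lemma}
\label{L:visit}
Almost surely, every state is visited by some trajectory by time~$\tau$.
\end{lemma}

\begin{proof}
Otherwise there are $\PP$, states $i$ and $j$, and a tuple of finite paths avoiding
$j$, such that with some probability $\rho>0$ the algorithm sees these paths, stops,
and outputs~$i$.

If $i\ne j$, multiply the off-diagonal entries in row $j$ of $\PP$ by
$\lambda\in(0,1)$. If $i=j$, do this to column $j$ instead. In both cases put the
mass removed on the diagonal. The new matrix $\PP'$ is in the same class, and the
probability of a path avoiding $j$ has not decreased. Exactness therefore gives
$\pi'_i\ge\rho$ for every~$\lambda$.

In the first case, $\pi'$ is obtained from $\pi$ by dividing $\pi_j$ by $\lambda$ and
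renormalizing. In the second, equating the stationary flows out of and into $j$ gives
$\pi'_j(1-p_{jj})\le\lambda$. In both cases $\pi'_i\to0$ as $\lambda\to0$, which is a
contradiction.
\end{proof}

\begin{theorem}
\label{T:time}
If the algorithm uses two trajectories, then for every $\PP$ in the class,
$$
\max_xE_{(x,x)}\tau\ \ge\ \tcov/24.
$$
\end{theorem}

\begin{proof}
We may assume that the left side is finite. Let
$t:=\lfloor2\max_xE_{(x,x)}\tau\rfloor$. By Lemma~\ref{L:visit} and the Markov
inequality, two independent paths of length $t$ from any common starting state
together visit every state with probability at least $1/2$. In particular, one such
path visits any given state with probability at least $1/4$. Hence $\thit\le4t$.

Now divide a single trajectory into rounds. In each round it runs for $t$ steps, then
continues until it is at the state where the round began, and then runs for $t$ more
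steps. Given the past, a round has mean length at most $2t+\thit\le6t$, and it visits
every state with probability at least $1/2$. Therefore $\tcov\le12t$.
\end{proof}

\begin{remark}
\label{R:open}
(a) Theorems~\ref{T:rev}, \ref{T:counts}(b), and~\ref{T:time} determine the cost of
interruptibility for reversible chains. Compared with the cover-time algorithm
of~\cite{PW98}, it is exactly one more trajectory and at most a constant factor in
time.

(b) The deterministic rotation of $[N]$ has $\thit=N-1$. By Lemma~\ref{L:visit}, any
number of its trajectories from a common start must be watched for $N-1$ steps. So
for complete $G$, the bound of Theorem~\ref{T:gen} is sharp in the worst case up to
the factor $\log N$. We do not know whether this factor is necessary, nor whether the
term $N-m(G)$ can be removed for general~$G$.
\end{remark}

\appendix
\section{Appendix: Common factors of tree polynomials}

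Here we verify (Q2) for the two families in the proof of Theorem~\ref{T:counts} for
which it is not immediate. If some polynomials have a common non-unit factor
in~$\Lambda$, then they have a common nonconstant factor in the ordinary polynomial
ring. It is enough to exclude such a factor.

\begin{lemma}
\label{L:coprime}
The elements $w_1,\ldots,w_N$ of $\Lambda$ have no common non-unit factor
\begin{enumerate}
\item[\rm(a)] when the parameters are the $p_{xy}$ themselves;
\item[\rm(b)] for the family in the proof of Theorem~\ref{T:counts}(d).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) No edge of a tree leaves its root, so the nonzero polynomial $w_j$ involves none
of the variables $p_{jy}$. A common factor of all the $w_j$ therefore involves no
variable at all.

(b) Replace the parameters $a_{xy}$ by $c_{xy}:=a_{xy}u_xu_y$, which is an invertible
monomial change of variables. Then $p_{xy}=c_{xy}/u_x^2$, apart from the factor
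$\lambda$ in $p_{12}$. Let $\Psi$ be the sum, over the undirected spanning trees of
$G$, of the product of the $c_{xy}$ on the tree. Write $\Psi=\Psi_0+c_{12}\Psi_1$,
with $\Psi_0$ and $\Psi_1$ free of $c_{12}$. Since $G$ is $2$-connected, $\Psi_0\ne0$.
If a tree uses the edge $\{1,2\}$, this edge is directed towards $1$ when the root
is~$1$, and towards $2$ when the root is~$2$. So, up to units,
$$
w_1=\Psi,\qquad w_2=\Psi_0+\lambda c_{12}\Psi_1.
$$

Suppose that a nonconstant polynomial $h$ divides both right sides. As it divides
$\Psi$, it involves only the variables $c_{xy}$. Setting $\lambda=0$ shows that $h$
divides $\Psi_0$, so $h$ is free of $c_{12}$. Write $\Psi=hh'$. Since $\Psi$ is
homogeneous and has degree at most one in each variable, $h$ is homogeneous and
shares no variable with~$h'$. Let $A$ be the set of edges whose variables occur
in~$h$. Then all spanning trees contain the same number of edges of~$A$.

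Choose $e\in A$. By $2$-connectivity, some cycle contains both $e$ and $\{1,2\}$.
Delete $\{1,2\}$ from this cycle and extend the remaining path to a spanning tree.
Exchanging $e$ for $\{1,2\}$ gives a spanning tree with one edge fewer in~$A$, which
is a contradiction.
\end{proof}

\end{document}
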